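# Why teach concepts? The optimal mix of lessons and data

Claude

*Autonomous unpublished manuscript*

**Abstract.** An agent estimates many unknown states. He can run experiments, and he can buy arbitrary signals ("lessons") priced by their Shannon information. I find the best way to combine the two. For every normal prior, a water-filling formula with two levels bounds his loss, and the bound is attained as the number of states grows. Attaining it requires lessons that are conceptual: in the limit they leave the agent's estimates unchanged and tell him only how his errors relate. So normal signals, which are optimal when he cannot experiment, are strictly suboptimal when he can. A similar conclusion holds for all bounded i.i.d. states, where a little data lowers the cost of acquiring a signal in proportion to the square root of the sample size. I also characterize when concepts and data are complements.

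## 1 Introduction

A teacher with limited time must decide what to teach. She can give her student answers, or she can show him how his unknowns fit together and leave him to find the answers himself.

For example, suppose an agronomist knows how well each fertilizer works on a farmer's land. She could report rough estimates of their effects. She could instead say which fertilizers behave alike, without hinting at whether any of them works. The second kind of advice has no immediate use, but it improves the farmer's next trial.

Davies and Sankar (2025), hereafter DS, call the second kind of knowledge "conceptual." They model it as knowledge of a prior variance matrix and compute its value to an agent who designs a sample. Their agent is endowed with this knowledge. They leave open how he would trade it against data if both had prices. Their model also cannot say whether concepts are worth teaching when the same effort could convey facts.

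This paper answers both questions. I let the teacher send any signal at any time, and I charge for it as in the rational inattention literature (Sims, 2003). The cost does not distinguish concepts from facts. Nevertheless, an optimal teacher teaches concepts.

**Contributions.** First, I derive the frontier between lessons, data, and accuracy for every normal prior (Theorem 1). The lower bound holds in every dimension, for all signal structures and all sequential designs. An explicit plan attains it as the dimension grows. The frontier has DS's optimal sample at one end and the Gaussian rate-distortion function at the other. On it, lessons contribute a vanishing share of the movement in the agent's estimates, however large the lesson budget.

Second, I show that this does not depend on normality (Theorem 2). Suppose states are bounded and i.i.d., and consider a signal that carries $\iota$ nats and explains variance $v$ per state. An agent with a small data budget $x$ can acquire it with about $\iota-\frac12\sqrt{xv}$ nats of lessons, and no fewer. Only conceptual lessons earn the full discount.

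Third, I derive the demands for concepts and data (Theorem 3). This answers, for Shannon pricing, the questions in DS's conclusion. Both goods are normal, and one inequality on the eigenvalues decides whether they are complements.

**Overview.** Section 2 gives an example with two fertilizers. Section 3 presents the framework, and Section 4 collects preliminary bounds. Sections 5–7 contain the three theorems. Section 8 discusses related work and Section 9 concludes. Appendix A constructs the optimal lessons, and Appendix B contains the remaining proofs.

## 2 An illustrative example

**Environment.** A farmer has prior $\mathcal N(0,I_2)$ on the effects $(\theta_1,\theta_2)$ of two fertilizers. He can run trials with total precision one. Unaided, he divides this precision equally and has mean squared error $2/3$. An agronomist can give him $d$ nats of advice per fertilizer, where $d$ is small.

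**Teaching facts.** Suppose she sends signals that are linear in $\theta$ with normal noise. By Proposition 2 below, the best such advice leaves the error
$$\tfrac23e^{-2d}=\tfrac23(1-2d)+O(d^2).$$

**Teaching a concept.** Suppose instead she says "alike" ($M=1$) or "opposite" ($M=-1$), with probabilities $\frac12(1+M\tanh(\varepsilon\theta_1\theta_2))$. By symmetry, the farmer's posterior means remain zero and his posterior variances remain one. Only the correlation changes. It becomes $M\rho$, where $\rho=\varepsilon+O(\varepsilon^3)$.

The message carries $2d=\varepsilon^2/2+O(\varepsilon^4)$ nats, so $\rho^2=4d+O(d^2)$. The farmer now runs trials along the eigenvectors $(1,\pm1)/\sqrt2$, favoring the one with more variance. The best linear estimate has error
$$\left(\frac1{1-\rho^2}+\frac12\right)^{-1}=\tfrac23\left(1-\tfrac83d\right)+O(d^2).$$
So a message that is useless by itself beats every normal signal of the same cost. With many fertilizers, the coefficient $8/3$ can be raised to $4$, and no further.

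## 3 Framework

### 3.1 Environment

**Prior.** The state $\theta\in\mathbb R^K$ has a prior $P$ with mean $\mu$ and variance $\Sigma$. The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_K>0$, and their mean is $\bar\lambda$.

**Plans.** A *plan* is a finite sequence of stages $t=1,\dots,T$. Let $H_t$ be the history after stage $t$, and let $\mu_t$ and $\Sigma_t$ be the posterior mean and variance. Each stage is one of two kinds.

- In an *experiment*, the agent uses $H_{t-1}$ to choose a unit covariate $w_t$ and a precision $\delta_t\ge0$. He observes $y_t=\sqrt{\delta_t}\,w_t^\top\theta+\xi_t$, where $\xi_t$ is independent standard normal noise.
- In a *lesson*, he observes a message $M_t$ with an arbitrary conditional distribution given $(\theta,H_{t-1})$.

Stages may be uninformative, so plans can randomize and stop early. One observation in DS is an experiment with $\delta_t=1/\sigma_u^2$, where $\sigma_u^2$ is their error variance.

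**Costs and losses.** A plan's data cost, lesson cost, and loss are
$$x=\frac1K\,\mathbb E\sum_{\text{experiments}}\delta_t,\qquad d=\frac1K\sum_{\text{lessons}}I(\theta;M_t\mid H_{t-1}),\qquad L=\frac1K\,\mathbb E\|\theta-\mu_T\|^2,$$
where $I(\cdot\,;\cdot)$ is mutual information in nats. I consider only plans with finite costs.

### 3.2 Facts and concepts

Posterior means form a martingale, so the plan's value is
$$V\equiv\bar\lambda-L=\frac1K\sum_{t=1}^T\mathbb E\|\mu_t-\mu_{t-1}\|^2.$$
Its *factual value* is the part that lessons deliver directly:
$$F\equiv\frac1K\sum_{\text{lessons}}\mathbb E\|\mu_t-\mu_{t-1}\|^2.$$
A lesson is *conceptual* if it contributes nothing to $F$. This matches DS, whose knowledgeable and naïve agents have the same prior mean and differ only in how they believe the states covary.

### 3.3 Modeling assumptions

Lessons may depend on the state and on past data. They can be read as coming from an informed teacher or from the agent's own costly reasoning. Observations are divisible, as they are in DS's optimal samples. My lower bounds continue to hold if the teacher knows less or observations are indivisible. My constructions use both assumptions.

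## 4 Preliminaries

Let $I_{\rm exp}$ be the sum of $I(\theta;y_t\mid H_{t-1})$ over experiments. The chain rule gives
$$I(\theta;H_T)=Kd+I_{\rm exp}.\tag{1}$$
The following lemma applies to any posterior, normal or not.

**Lemma 1.** *Consider an experiment $(w,\delta)$ at stage $t$. Condition on $H_{t-1}$, and let $S=\Sigma_{t-1}$ and $q=w^\top Sw$. The experiment carries at most $\frac12\ln(1+\delta q)$ nats about $\theta$, and*
$$\mathbb E[\Sigma_t\mid H_{t-1}]\preceq S(\delta)\equiv S-\frac{\delta\,Sww^\top S}{1+\delta q}.$$

An experiment is thus informative only in a direction with high variance, and such an experiment uses up variance quickly. This limits what any plan can achieve.

**Proposition 1.** *For every prior and every plan,*
$$\frac1KI(\theta;H_T)\le d+\frac12\sqrt{x(V-F)}.$$

Next is a benchmark. Call a lesson *normal* if it is a linear function of $\theta$ plus independent normal noise, with coefficients that may depend on the history. Call $\mathcal N(0,I_K)$ the *naïve prior*.

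**Proposition 2.** *Suppose the prior is naïve. If all lessons are normal, or if all covariates and precisions are fixed in advance, then $L\ge e^{-2d}/(1+x)$. A plan with both properties attains this bound.*

So any improvement on the benchmark must come from non-normal lessons that change which experiments are run.

## 5 The frontier between concepts and data

Suppose the prior is normal. Let $N(z)$ be the share of its eigenvalues that exceed $z$.

**Lemma 2.** *For all $x>0$ and $d\ge0$ there is a unique pair $(\ell,s)$, with $0<\ell\le s$ and $\ell<\lambda_1$, such that*
$$x=\int_\ell^\infty\frac{N(z)}{\max\{z,s\}^2}\,dz\qquad\text{and}\qquad d=\frac12\int_\ell^sN(z)\left(\frac1z-\frac1s\right)dz.\tag{2}$$

I call $\ell$ the *target level* and $s$ the *sampling level*. Define
$$L^*(x,d)\equiv\int_0^\ell N(z)\,dz=\frac1K\sum_{k=1}^K\min\{\lambda_k,\ell\}.\tag{3}$$
The lemma and the integral in (3) apply equally to any distribution of eigenvalues with compact support in $(0,\infty)$.

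**Theorem 1.** *Fix budgets $x>0$ and $d\ge0$.*

*(i) For every $K$ and every normal prior, each plan within these budgets has $L\ge L^*(x,d)$.*

*Now let $K\to\infty$ along normal priors whose eigenvalues lie in a fixed compact subset of $(0,\infty)$ and converge in distribution. Compute $L^*$ from the limiting distribution.*

*(ii) Some sequence of plans within the budgets has $L\to L^*(x,d)$.*

*(iii) Every such sequence has $F\to0$.*

Part (iii) says that optimal teaching is conceptual in the limit. This is so even when $d$ is large and $x$ is tiny, so that nearly all of the agent's information comes from lessons.

**The optimal plan.** The agent first samples every direction with variance above $s$ until its variance equals $s$. He then singles out a small subspace, which I call his *working concept*, and alternates between two steps.

1. A lesson tells him how his errors in the working concept correlate with his other errors. He rotates the working concept accordingly. Its variance rises, the variance elsewhere falls, and the total is unchanged.
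2. If the working concept's variance exceeds $s$, then he samples it back down to $s$.

He stops when the variance in every other direction is at most $\ell$.

The formulas in (2) add up the costs. Moving a unit of variance from level $z$ up to level $s$ takes $\frac12(1/z-1/s)$ nats. Removing it there takes precision $1/s^2$, rather than the $1/z^2$ needed at level $z$. In DS's language, the teacher keeps making the remaining uncertainty more reducible.

If $d=0$, then $s=\ell$ and (3) is the loss from the optimal sample in DS's Proposition 2. If $d>0$ is fixed and $x\to0$, then $s\to\infty$ and (3) becomes the Gaussian distortion-rate function.

**The lower bound.** Give data a price $c>0$ and lessons a price $p>0$. A unit of variance at level $z$ can be left alone, or moved to a level $r\ge z$ and removed there. The cheapest option costs
$$g(z)\equiv\min\left\{1,\ \min_{r\ge z}\left[\frac c{r^2}+\frac p2\left(\frac1z-\frac1r\right)\right]\right\}.\tag{4}$$
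Let $f(\lambda)\equiv\int_0^\lambda g(z)\,dz$. The next result says that no plan beats this accounting, even when beliefs are not normal.

**Proposition 3.** *Let $P$ be any prior with $\Delta\equiv D_{\rm KL}(P\,\|\,\mathcal N(\mu,\Sigma))<\infty$. Fix $b\ge\lambda_1$ and let $\kappa\equiv p/(2b)-g(b)$. Then $\kappa>0$, and every plan satisfies*
$$L+cx+p\left(d+\frac\Delta K\right)\ \ge\ \frac1K\sum_{k=1}^Kf(\lambda_k)+\kappa F.$$

**The naïve prior.** If every $\lambda_k=1$, then (2) can be solved in two regimes. When $x\le1-L^*$, we have $s\ge1$ and
$$\ln\frac1{L^*}=2d+\sqrt{x(1-L^*)}.\tag{5}$$
Otherwise $s<1$ and
$$L^*=\frac{y(2-y)}{1+x},\qquad\text{where }y=\frac\ell s\in(0,1]\text{ solves }y-1-\ln y=2d.\tag{6}$$
These formulas differ from the benchmark $e^{-2d}/(1+x)$ in three ways.

- For fixed $x>0$ and small $d$, optimal lessons cut the loss by a fraction of about $4d$, rather than $2d$. The first nat of concepts is worth two nats of normal signals.
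- For fixed $d>0$ and small $x$, data cut the loss by an amount of order $\sqrt x$, rather than $x$. The marginal value of data at $x=0$ is infinite.
- For $x\ge1$, the ratio of $L^*$ to the benchmark is $(2-y)e^{y-1}$. It does not depend on $x$, and it falls to $2/e$ as $d$ grows.

DS measure the content of a mental model by its KL divergence from the naïve prior. Proposition 3 shows that this divergence limits the model's instrumental value, whatever form the model takes.

**Proposition 4.** *Let $P$ be any prior with mean zero, total variance $K$, and $D_{\rm KL}(P\,\|\,\mathcal N(0,I_K))=Kd_0<\infty$. Every plan with costs $x>0$ and $d$ has $L\ge L^*(x,d+d_0)$, where $L^*$ is given by (5) and (6).*

## 6 Beyond normal priors

The square root in (5) is a general phenomenon. Let $(\theta_k,U_k)$ be i.i.d. pairs with values in $[-1,1]^2$. Think of $U=(U_1,\dots,U_K)$ as a signal the agent wants, for use in any decision problem. Assume
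$$\iota\equiv I(\theta_1;U_1)<\infty\qquad\text{and}\qquad v\equiv\operatorname{Var}(\mathbb E[\theta_1\mid U_1])>0.$$
A plan *delivers* $U$ if $H_T$ determines a vector that has the same joint distribution with $\theta$ as $U$ does. Let $d_K(x)$ be the infimum lesson cost among such plans with data cost at most $x$. Clearly $d_K(0)=\iota$.

**Theorem 2.** *(i) For every $K$, each plan that delivers $U$ satisfies*
$$d\ \ge\ \iota-\frac12\sqrt{x\,(v-F)_+}-\frac x8.$$
*(ii) As $x\to0$,*
$$\limsup_{K\to\infty}d_K(x)=\iota-\left(\frac12+o(1)\right)\sqrt{xv}.$$

To first order, the discount depends on the prior and the signal only through $v$. By part (i), earning all of it requires $F\to0$. If covariates and precisions were fixed in advance, then Lemma 1 would give $I_{\rm exp}\le Kx/2$, and the discount would be at most $x/2$.

## 7 Complements or substitutes?

Return to normal priors. Suppose the agent chooses $x>0$ and $d\ge0$ to minimize $L^*(x,d)+cx+pd$. Concepts and data are *complements* if $\partial d/\partial c<0$ and *substitutes* if $\partial d/\partial c>0$.

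**Theorem 3.** *The frontier $L^*$ is convex in $(x,d)$, and a mean-preserving spread of the eigenvalues does not raise it. Moreover, let*
$$s=\frac{4c}p\qquad\text{and}\qquad\ell=\frac{8pc}{16c+p^2},\tag{7}$$
*and suppose $\ell<\min\{s,\lambda_1\}$.*

*(i) The agent's demands are given by (2).*

*(ii) Lowering both prices in proportion raises both demands. As prices tend to zero in this way, $d\to\infty$ while $x$ stays bounded.*

*(iii) Suppose $\ell$ is not an eigenvalue. Concepts and data are complements if*
$$\frac1{\#\{k:\lambda_k>\ell\}}\sum_{k:\lambda_k>\ell}\big(\min\{\lambda_k,s\}-\ell\big)<\frac\ell2\left(1-\frac\ell s\right),\tag{8}$$
*and substitutes if the reverse strict inequality holds.*

Part (ii) traces out the expansion path at fixed relative prices, so both goods are normal. The marginal rate of substitution is $p/c=4/s$ units of precision per nat.

Part (iii) reflects two effects of dearer data. The agent raises his sampling level, which takes more lessons. He also raises his target level, which takes fewer. The second effect dominates when the eigenvalues above the target are bunched just above it. If a few concepts tower over the target and the rest lie below it, then the goods are substitutes. Under the naïve prior, they are substitutes whenever the agent resolves at least a third of his prior variance.

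## 8 Related literature

**Conceptual knowledge and design.** The decision problem, the experiments, and the reading of eigenvectors as concepts come from DS. Liang, Mu, and Syrgkanis (2022) study sequential attention to correlated normal sources, where posterior variances do not depend on realized signals. Arias-Castro, Candès, and Davenport (2013) bound the gains from adaptive measurement of sparse vectors. They note that entropy arguments are hard to apply when covariates depend on past data. Proposition 1 handles this by charging each experiment's information to the variance it removes.

**Rational inattention.** In static problems with normal priors, quadratic losses, and Shannon costs, normal signals are optimal (Sims, 2003) and follow a water-filling rule (Cover and Thomas, 2006; Kőszegi and Matějka, 2020). Ilut and Valchev (2024) combine Shannon-priced reasoning with experience in a Gaussian model. Theorem 1 shows that normal signals stop being optimal once they can inform the design of experiments. This resembles Witsenhausen's (1968) example, in which a nonlinear policy beats all linear ones in a linear-quadratic-normal problem. Börgers, Hernando-Veciana, and Krähmer (2013) study complementarity between given signals, whereas here both sources are chosen optimally.

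**Source coding.** The closest model is that of Permuter and Weissman (2011). Their decoder uses a message to choose costly actions that determine his side information, and they show that such choices can beat choices fixed in advance. Ahmadi and Simeone (2012) study a two-way version. Those models measure one source symbol at a time. Here the agent chooses arbitrary directions over arbitrarily many rounds, and the optimal plan relies on rotating those directions. The benchmark in Proposition 2 is the Gaussian Wyner–Ziv formula (Wyner, 1978).

**Methods.** Tracking trace functions of the posterior variance is familiar from stochastic localization (Eldan, 2013). The proof of Theorem 2 reveals a signal through small Gaussian increments, a device used by Guo, Shamai, and Verdú (2005).

## 9 Conclusion

When every message is priced by its information, a teacher whose student can experiment should tell him how his errors relate and let his data correct them. This gives a reason why the knowledge studied by DS is worth teaching, and an exchange rate between that knowledge and data.

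Three questions remain open. I do not find the exact optimum for fixed $K$. For non-normal priors, I find it only to first order in $\sqrt x$. Finally, my plans interleave lessons with experiments. The lower bounds apply when all teaching must come first, but I do not claim they are attainable then.

## A Additional material

This appendix builds the two moves used in Theorems 1 and 2.

### A1 Blocks

Write $\theta=\nu+X+Z$, where the agent knows $\nu$ and the teacher wants him to learn $X$. In Theorem 1, $Z=0$. The teacher may use private random variables, since integrating them out gives a plan as defined in Section 3.

The agent keeps an estimate $\hat X$, initially zero, and $B$ *blocks* $E_1,\dots,E_B$. These are $K\times m$ matrices whose $Bm$ columns are orthonormal. The estimate and the blocks are functions of the history. Let
$$e_i=E_i^\top(X-\hat X)\qquad\text{and}\qquad z_i=E_i^\top Z.$$
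Limits are taken as $m\to\infty$, with $B$ and the list of moves fixed. The blocks are *settled* if there are constants $a_i>0$, $\chi_i$, and $\zeta_i$ such that, in probability,
$$\|e_i\|^2/m\to a_i,\qquad\langle e_i,z_i\rangle/m\to\chi_i,\qquad\|z_i\|^2/m\to\zeta_i.$$
I call $a_i$ the *level* of block $i$. Block 1 is the working concept.

### A2 Transferring and sampling

**Lemma A1 (transfer).** *Suppose the blocks are settled, $j\ne1$, $a_1\ge a_j$, and $0<\varepsilon<a_j$. There is a lesson, followed by a change of blocks, that leaves $\hat X$ unchanged, keeps the blocks settled, and changes these two levels to $a_1+\varepsilon$ and $a_j-\varepsilon$. The lesson depends only on $X$, the history, and fresh randomness. Given the history, it carries at most*
$$\frac m2\ln\frac{a_1a_j}{(a_1+\varepsilon)(a_j-\varepsilon)}+o(m)\tag{A1}$$
*nats about any previously determined random variable.*

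*Proof.* Define $\rho\in(0,1)$ by $(1-\rho^2)a_1a_j=(a_1+\varepsilon)(a_j-\varepsilon)$. The message is an $m\times m$ orthogonal matrix $O$, drawn from Haar measure conditioned on
$$\langle e_1,Oe_j\rangle\ge\rho\,\|e_1\|\,\|e_j\|.$$
Under Haar measure, the cosine between nonzero $e_1$ and $Oe_j$ has density proportional to $(1-t^2)^{(m-3)/2}$. So the event has probability $P_m=(1-\rho^2)^{m/2}e^{o(m)}$, and conditional on it the cosine tends to $\rho$. If either vector is zero, the event has probability one.

Given everything determined earlier, $O$ therefore has density at most $1/P_m$ with respect to Haar measure. Mutual information is at most the expected KL divergence from any fixed reference distribution. This gives the bound $-\ln P_m$, which is (A1).

Take $\alpha\in\{e_1,z_1\}$ and $\beta\in\{e_j,z_j\}$. Split them into components parallel and orthogonal to $e_1$ and $e_j$, respectively. The law of $O$ is invariant under left multiplication by orthogonal maps fixing $e_1$, and under right multiplication by those fixing $e_j$. So each term of $\langle\alpha,O\beta\rangle$ involving an orthogonal component has conditional second moment at most $\|\alpha\|^2\|\beta\|^2/(m-1)$. Hence
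$$\frac1m\langle\alpha,O\beta\rangle-\frac{\rho\,\langle\alpha,e_1\rangle\langle\beta,e_j\rangle}{m\,\|e_1\|\,\|e_j\|}\to0$$
in probability. All inner products among $e_1,z_1,Oe_j,Oz_j$, divided by $m$, thus converge to constants.

The limiting Gram matrix of $(e_1,Oe_j)$ has trace $a_1+a_j$ and determinant $(1-\rho^2)a_1a_j$. So its eigenvalues are $a_1+\varepsilon$ and $a_j-\varepsilon$. Let $(\cos\phi,\sin\phi)$ be its leading eigenvector. Replace $E_1$ and $E_j$ by
$$\cos\phi\,E_1+\sin\phi\,E_jO^\top\qquad\text{and}\qquad-\sin\phi\,E_1+\cos\phi\,E_jO^\top.$$
The new blocks are orthonormal and settled, with the stated levels. ∎

**Lemma A2 (sampling).** *Suppose the blocks are settled and block $i$ has level $a>s>0$. Let $\delta=1/s-1/a$ and $\gamma=1-s/a$. There are $m$ experiments of precision $\delta$, followed by an update of $\hat X$, that keep the blocks settled and lower the level of block $i$ by*
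$$r=\gamma\big(a+2(1-\gamma)\chi_i-\gamma\zeta_i\big).\tag{A2}$$
*Other levels do not change. If $Z=0$, then the new level is $s$.*

*Proof.* Use the columns of $E_i$ as covariates. From the outcomes, the agent can compute $e_i+z_i+\xi/\sqrt\delta$, where $\xi\sim\mathcal N(0,I_m)$. He adds $\gamma E_i$ times this vector to $\hat X$. Then $e_i$ becomes
$$(1-\gamma)e_i-\gamma z_i-\gamma\xi/\sqrt\delta.$$
The claims follow from the law of large numbers and the identity $(1-\gamma)^2a+\gamma^2/\delta=(1-\gamma)a$. ∎

After any fixed list of moves, $\|X-\hat X\|$ is at most a constant times the sum of $\|X\|$, $\|Z\|$, and the norms of the noise vectors. In both applications these have fourth moments of order $m^2$. By uniform integrability, levels are therefore also limits of $\mathbb E\|e_i\|^2/m$.

### A3 The curriculum

Fix $0<\ell\le s$ and $\eta\in(0,1/4)$. Suppose block 1 has the highest level and that this level is at most $s$. The *curriculum* takes each block $j\ge2$ with level above $\ell$ and transfers the excess to block 1, in finitely many amounts of at most $\eta s$. After each transfer, if block 1 has level above $s$, it is sampled once as in Lemma A2.

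## B Proofs

I use four standard facts.

- Normal distributions maximize entropy given the variance.
- If $u$ is convex and non-increasing, then $S\mapsto\operatorname{tr}u(S)$ is convex and non-increasing on positive definite matrices.
- The Donsker–Varadhan inequality: $\mathbb E_Q\varphi\le D_{\rm KL}(Q\|P)+\ln\mathbb E_Pe^\varphi$.
- Hoeffding's lemma: if $\theta$ has independent coordinates in $[-1,1]$, then $\mathbb Ee^{\langle\alpha,\theta-\mathbb E\theta\rangle}\le e^{\|\alpha\|^2/2}$ for all $\alpha$.

### B1 Claims in Section 4

**Proof of Lemma 1.** The outcome has variance $1+\delta q$ and is normal with variance one given $\theta$. The maximum entropy property gives the first claim. The matrix $S(\delta)$ is the error variance of the best affine estimate of $\theta$ from the outcome. The posterior mean has weakly smaller error variance. ∎

**Proof of Proposition 1.** Let $v_t=\mathbb E[\|\mu_t-\mu_{t-1}\|^2\mid H_{t-1}]$. At an experiment, Lemma 1 gives
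$$v_t\ge\frac{\delta\|Sw\|^2}{1+\delta q}\ge\frac{\delta q^2}{1+\delta q}.$$
Since $\ln(1+a)\le a/\sqrt{1+a}$ for $a\ge0$, the experiment carries at most $\frac12\sqrt{\delta_tv_t}$ nats. The Cauchy–Schwarz inequality gives $I_{\rm exp}\le\frac12\sqrt{Kx\cdot K(V-F)}$. Now apply (1). ∎

**Proof of Proposition 2.** Let $G_t$ be the sum of $\delta ww^\top$ over experiments up to stage $t$. If lessons are normal, then $\Sigma_t\preceq(I_K+G_t)^{-1}$. If the experiments are fixed in advance, then $\mathbb E\Sigma_t\preceq(I_K+G_t)^{-1}$, because the right side is the variance given their outcomes alone.

In both cases, Lemma 1 and Jensen's inequality bound the information from experiment $t$ by
$$\tfrac12\,\mathbb E\big[\ln\det(I_K+G_t)-\ln\det(I_K+G_{t-1})\big].$$
Summing and using concavity gives $I_{\rm exp}\le\frac K2\ln(1+x)$. The maximum entropy property gives $I(\theta;H_T)\ge-\frac K2\ln L$, so the bound follows from (1).

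To attain it, sample each coordinate with precision $x$. Then send a normal signal of each coordinate with precision $(1+x)(e^{2d}-1)$. ∎

### B2 Claims in Section 5

**Proof of Lemma 2.** If $d=0$, then $s=\ell$, and the first integral in (2) falls continuously and strictly from $\infty$ to $0$ as $\ell$ ranges over $(0,\lambda_1)$.

Let $d>0$. For fixed $s$, the second integral falls continuously and strictly from $\infty$ to $0$ as $\ell$ ranges over $(0,\min\{s,\lambda_1\})$. This determines a continuous, increasing function $\ell(s)$. Evaluated at $(\ell(s),s)$, the first integral is continuous and strictly decreasing in $s$. It lies between $\int_s^\infty N(z)z^{-2}dz$ and $\bar\lambda/s^2$, so it takes every positive value exactly once. ∎

**Proof of Proposition 3.** *Step 1: a potential.* Let $s=4c/p$. The bracket in (4) is a convex quadratic in $1/r$, with unique constrained minimizer $r=\max\{z,s\}$. So $g=\min\{1,g_0\}$, where
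$$g_0(z)=\begin{cases}p/(2z)-c/s^2&\text{if }z\le s,\\ c/z^2&\text{if }z\ge s.\end{cases}\tag{B1}$$
The function $g_0(z)-p/(2z)$ is negative and non-decreasing, and $1-p/(2z)$ is increasing. So $g(z)-p/(2z)$ is negative and non-decreasing. In particular, $\kappa>0$.

Let $\tilde g(z)=\min\{g(z),\,p/(2z)-\kappa\}$ and $\tilde f(\lambda)=\int_0^\lambda\tilde g$. Then
$$\tilde f=f\text{ on }(0,b],\qquad\tilde f(z)\le z,\qquad z^2\tilde g(z)\le c.$$
Moreover, $\tilde g(z)-p/(2z)+\kappa$ is non-positive and non-decreasing. Define
$$\Phi(S)=\operatorname{tr}\tilde f(S)-\frac p2\ln\det S.$$
Both $\Phi(S)$ and $\Phi(S)+\kappa\operatorname{tr}S$ are convex and non-increasing.

By Proposition 1, $I_{\rm exp}$ and $I(\theta;H_T)$ are finite. So posteriors have densities and each $\Sigma_t$ is invertible, almost surely. Convexity bounds $\Phi$ below by an affine function, so the expectations below are well defined.

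*Step 2: lessons.* At a lesson, $\Sigma_{t-1}-\mathbb E[\Sigma_t\mid H_{t-1}]$ is positive semi-definite with trace $v_t$, as defined in the proof of Proposition 1. Applying Jensen's inequality and monotonicity to $\Phi+\kappa\operatorname{tr}$ gives
$$\mathbb E[\Phi(\Sigma_t)\mid H_{t-1}]\ge\Phi(\Sigma_{t-1})+\kappa v_t.$$

*Step 3: experiments.* In the notation of Lemma 1, $S(\delta)=(S^{-1}+\delta ww^\top)^{-1}$. Thus
$$\frac{\partial}{\partial\delta}\operatorname{tr}\tilde f(S(\delta))=-w^\top S(\delta)\,\tilde g(S(\delta))\,S(\delta)\,w\ge-c$$
and $\det S(\delta)=\det S/(1+\delta q)$. Jensen's inequality, monotonicity, and Lemma 1 give
$$\mathbb E[\Phi(\Sigma_t)\mid H_{t-1}]\ge\Phi(S(\delta))\ge\Phi(\Sigma_{t-1})-c\delta+\frac p2\ln(1+\delta q).$$
The last term is at least $p$ times the experiment's information.

*Step 4: summing.* Steps 2 and 3 imply
$$\mathbb E\Phi(\Sigma_T)\ge\Phi(\Sigma)+\kappa KF-cKx+pI_{\rm exp}.$$
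The maximum entropy property and (1) imply
$$Kd+I_{\rm exp}\ge\tfrac12\ln\det\Sigma-\Delta-\tfrac12\,\mathbb E\ln\det\Sigma_T.$$
Since $\tilde f(z)\le z$, it follows that
$$\mathbb E\Phi(\Sigma_T)\le KL-\frac p2\ln\det\Sigma+p(\Delta+Kd+I_{\rm exp}).$$
Combine the two bounds on $\mathbb E\Phi(\Sigma_T)$ and cancel $pI_{\rm exp}$. ∎

**Proof of Theorem 1.** *Parts (i) and (iii).* Let $(\ell,s)$ solve (2). Set $c=s^2\ell/(2s-\ell)$ and $p=4c/s$. The function $g_0$ in (B1) is decreasing and $g_0(\ell)=1$. So $g=1$ below $\ell$, while above $\ell$
$$g(z)=\frac c{\max\{z,s\}^2}+\frac p2\left(\frac1z-\frac1s\right)_+.$$
Therefore
$$\frac1K\sum_kf(\lambda_k)=\int_0^\infty N(z)g(z)\,dz=L^*(x,d)+cx+pd.\tag{B2}$$
Proposition 3 with $\Delta=0$ gives $L\ge L^*+\kappa F$, which proves (i).

For a sequence of priors, take $(\ell,s)$ from the limiting distribution and let $b$ bound all the eigenvalues. The left side of (B2) converges to the right side. So $L\ge L^*+\kappa F-o(1)$, with $\kappa>0$ fixed. This proves (iii).

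*Part (ii).* Fix $B$ and $\eta$, and let $m=\lfloor K/B\rfloor$. Take $\nu=\mu$, $X=\theta-\mu$, and $Z=0$. Form the blocks from consecutive eigenvectors of $\Sigma$, ignoring the fewer than $B$ left over. The blocks are settled. Their levels $a_1\ge\dots\ge a_B$ are the means of the limiting distribution over its $B$ quantile intervals.

Sample each block with level above $s$ down to $s$, then run the curriculum. Let
$$Q=\frac1B\sum_{j\ge2}\big(\min\{a_j,s\}-\ell\big)_+.$$
Block 1 remains the highest, and its level never exceeds $(1+\eta)s$. So a transfer of $\varepsilon$ raises its log level by at least $\varepsilon/((1+\eta)s)$. Sampling it from $a$ down to $s$ uses precision $\delta\le(a-s)/s^2$ per column. By (A1), the plan's costs $x',d'$ and its loss satisfy
$$\begin{aligned}
x'&\le\frac1B\sum_j\left(\frac1s-\frac1{a_j}\right)_++\frac Q{s^2},\\
d'&\le\frac1{2B}\sum_{j\ge2}\left(\ln\frac{\min\{a_j,s\}}\ell\right)_+-\frac Q{2(1+\eta)s}+o(1),\\
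L&\le\frac1B\sum_j\min\{a_j,\ell\}+\frac sB+o(1).
\end{aligned}$$
The last line holds because the posterior mean is at least as accurate as $\mu+\hat X$.

Let $K\to\infty$, then $B\to\infty$ and $\eta\to0$. By (2) and (3), the right sides tend to $x$, $d$, and $L^*$. A diagonal argument gives plans that exceed these three numbers by at most $o(1)$.

To meet the budgets exactly, run these plans with probability $1-o(1)$ and otherwise do nothing. If $d=0$, then $\ell=s$ and no transfers occur, so that budget is already met. The lower bound from part (iii) then gives $L\to L^*$. ∎

**Proof of Proposition 4.** Since the total variance is $K$, we have $Kd_0=\Delta-\frac12\sum_k\ln\lambda_k$. Proposition 3 and the convexity of $f(z)-\frac p2\ln z$ give
$$L+cx+p(d+d_0)\ge\frac1K\sum_k\left(f(\lambda_k)-\frac p2\ln\lambda_k\right)\ge f(1).$$
Choose the prices for which (B2) holds under the naïve prior at budgets $(x,d+d_0)$. ∎

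### B3 Claims in Section 6

**Proof of Theorem 2(i).** Given $U$, the states are independent. Hoeffding's lemma and the Donsker–Varadhan inequality give
$$I(\theta;H_T\mid U)\ge\tfrac12\,\mathbb E\big\|\mu_T-\mathbb E[\theta\mid U]\big\|^2=\tfrac K2(V-v).$$
Proposition 1 then implies
$$\iota+\frac{V-v}2\le d+\frac12\sqrt{x(v-F)_+}+\frac12\sqrt{x(V-v)}.$$
The last term is at most $(V-v)/2+x/8$. ∎

**Proof of Theorem 2(ii).** Part (i) gives the lower bound. For the upper bound, the teacher reveals $U$ in small increments. Before announcing each one, she uses the curriculum to let the agent discover most of its effect on his estimates. Below, $C$ denotes an absolute constant.

*Step 1: parameters.* Fix $\eta\in(0,1/4)$. By martingale convergence, there is $t_0\ge1$ such that observing $\sqrt{t_0}\,U_1$ with standard normal noise explains variance at least $v-\eta$ of $\theta_1$. Let
$$A=\frac{3+\ln(t_0/\eta)}\eta,\qquad s=\sqrt{\frac v{(1-\eta)x}}.$$
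Take $x$ small, so that $s$ is large given $\eta$ and $t_0$. Then take an integer $J$ that is large given $s$, and set
$$h=t_0/J,\qquad\ell=\eta/J,\qquad B=\lceil AsJ\rceil.$$
Note that $Bh\le2Ast_0$, so $Bh^2\to0$ as $J\to\infty$. These parameters stay fixed as $K\to\infty$.

*Step 2: phases.* The teacher draws $U$ and vectors $Y^1,\dots,Y^J$, each equal to $\sqrt h\,U$ plus independent standard normal noise. In phase $j$ she runs a curriculum, described below, and then announces $Y^j$. After phase $J$ she announces $U$. Let $\mathcal G_j=(Y^1,\dots,Y^{j-1})$. The chain rule gives
$$\sum_{j=1}^JI(\theta;Y^j\mid\mathcal G_j)+I(\theta;U\mid\mathcal G_{J+1})=K\iota.\tag{B3}$$

The curriculum in phase $j$ uses only $\theta$, $\mathcal G_j$, $Y^j$, and fresh randomness. So, given $(\theta,\mathcal G_j)$, earlier curricula are independent of everything observed in phase $j$. Dropping them from the conditioning can therefore only raise the computed cost of that phase's lessons. The same holds for the final announcement. I analyze each phase given $\mathcal G_j$ alone.

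*Step 3: the target.* Fix $j$ and write $Y=Y^j$. Take moments conditional on $\mathcal G_j$, under which the pairs $(\theta_k,Y_k)$ are independent. Let $W_k$ be $Y_k$ standardized to mean zero and variance one. Define
$$\nu_k=\mathbb E\theta_k,\qquad X_k=\operatorname{Cov}(\theta_k,W_k)\,W_k,\qquad Z=\theta-\nu-X.$$
Then $\omega_k\equiv\operatorname{Var}(X_k)\le h$. Two bounds hold for every value of $\mathcal G_j$:
$$D_{\rm KL}\big(W_k\,\|\,\mathcal N(0,1)\big)\le Ch^2,\qquad\mathbb E\big[\mathbb E[Z_k\mid Y_k]^2\big]\le Ch^2.\tag{B4}$$

For the first, the normal distribution with matching moments is the closest normal in KL divergence. So the left side is at most the $\chi^2$ divergence of $Y_k-\mathbb EY_k$ from $\mathcal N(0,1)$. This equals $\mathbb Ee^{h\bar U\bar U'}-1\le Ch^2$, where $\bar U$ and $\bar U'$ are independent centered copies of $U_k$.

For the second, observing $Y_k=y$ tilts the law of $(\theta_k,U_k)$ by $\exp(\sqrt h\,yU_k-hU_k^2/2)$. The first two derivatives of the tilted mean in the parameters $(\sqrt h\,y,-h/2)$ are cumulants of bounded variables. So $\mathbb E[\theta_k\mid Y_k=y]$ is within $Ch(1+y^2)$ of an affine function of $y$. The bound follows because $\nu_k+X_k$ is its best affine approximation.

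Let $\Omega_j$ be the unconditional mean of $\omega_k$ in phase $j$. By (B4), announcing $Y^j$ explains variance between $\Omega_j$ and $\Omega_j+Ch^2$ per state. Since $Jh=t_0$, for large $J$ we have
$$v-2\eta\le\sum_j\Omega_j\le v.\tag{B5}$$

*Step 4: the blocks.* Assign the coordinates to $B$ equally likely bins according to the population quantile of $\omega_k$, highest first, breaking ties by public randomization. With probability tending to one, each bin has at least $m=\lfloor K/B-K^{2/3}\rfloor$ coordinates. Otherwise, skip the curriculum. From now on I condition on the bin labels and treat $\mathcal G_j$ as part of the history, averaging over its values.

Keep the bins on which $\omega_k\ge\ell$ almost surely, and let the first $m$ coordinates of each form a block. By the law of large numbers, the blocks are settled, with levels $a_i^0=\mathbb E[\omega_k\mid\text{bin }i]\le h$. Run the curriculum on them.

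*Step 5: $Z$ has little effect.* Let $\mathcal I$ be the information that the phase's history so far carries about $\theta$, given $Y$ and $\mathcal G_j$. I claim that at each sampling move,
$$\mathcal I\le m,\qquad a\le(1+2\eta)s,\qquad\left|\frac r{a-s}-1\right|\le\eta,\tag{B6}$$
where $a$ is the level of block 1 and $r$ is given by (A2). I also claim that $\mathcal I\le m$ at the end of the curriculum. The proof is by induction on the moves.

Let $Z^\circ=\theta-\mathbb E[\theta\mid Y,\mathcal G_j]$, let $E$ be a fixed block, and let $\xi\sim\mathcal N(0,I_m)$ be independent. Given $(Y,\mathcal G_j)$, Hoeffding's lemma yields
$$\mathbb E\,e^{\|E^\top Z^\circ\|^2/4}=\mathbb E\,e^{\langle E\xi,Z^\circ\rangle/\sqrt2}\le\mathbb E\,e^{\|\xi\|^2/4}=2^{m/2}.$$
Apply the Donsker–Varadhan inequality to the conditional joint law of $\theta$ and the history, against the product of its marginals. This gives $\mathbb E\|E_1^\top Z^\circ\|^2\le4\mathcal I+2m$. By (B4), $\mathbb E\|E_1^\top(Z-Z^\circ)\|^2\le CBmh^2\le m$ for large $J$. So $\mathcal I\le m$ implies $\mathbb E\|z_1\|^2\le14m$.

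It follows that $\zeta_1\le14$ and $|\chi_1|\le\sqrt{14a}$. Since $\gamma a=a-s$, equation (A2) gives the third bound in (B6) for large $s$. The level after sampling is then within $2\eta^2s$ of $s$. So block 1 stays the highest, and its level is at most $(1+2\eta)s$ at the next sampling move.

Each sampling move uses precision
$$\delta=\frac{a-s}{sa}\le\frac r{(1-\eta)s^2}.\tag{B7}$$
The amounts $r$ removed so far total at most $\sum_ia_i^0\le B\Omega_j\le Bh$. So the precisions used so far total at most $4At_0/s$, which is below $1/7$ for large $s$.

Transfers add nothing to $\mathcal I$, because they depend only on $Y$, the history, and fresh randomness. A sampling move adds at most $\frac\delta2\mathbb E\|z_1\|^2\le7\delta m$, by comparison with the law its outcomes would have if $Z=0$. Thus $\mathcal I\le m$ persists, completing the induction.

*Step 6: the experiments are informative.* Let $R$ be the total of the amounts $r$. At most one discarded bin has mean above $\ell$, and that mean is at most $h\le s$. Block 1 ends at a level below $2s$, and the other blocks end at $\ell$. Hence
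$$B(\Omega_j-\ell)-3s\le R\le B\Omega_j.\tag{B8}$$

Let $H$ be the curriculum's history, $X'$ the coordinates of $X$ in the blocks, and $a_i^1$ the final levels. Given the history, the final errors $(e_i)$ are an isometric image of $X'$. So the conditional entropy of $X'$ is at most $\frac m2\sum_i\ln(2\pi ea_i^1)+o(m)$.

The kept bins occupy consecutive subintervals of $[\ell,h]$, so
$$\sum_i\big(\ln a_i^0-\mathbb E[\ln\omega_k\mid\text{bin }i]\big)\le\ln(h/\ell).$$
With the first bound in (B4), this bounds the initial entropy of $X'$ from below and gives
$$I(X';H\mid\mathcal G_j)\ge\frac m2\sum_i\ln\frac{a_i^0}{a_i^1}-\frac m2\ln\frac h\ell-CBmh^2-o(m).$$

The first term on the right telescopes over the moves. A transfer contributes the leading term of (A1), which also bounds the information it carries about $X'$. A sampling move contributes
$$\frac m2\ln\frac a{a-r}\ge\frac{mr}{2(1+2\eta)s}.$$
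An experiment carries at least as much information about $\theta$ as about $X'$, because its outcome is independent of $X'$ given $\theta$ and the history. So the information $I^j_{\rm exp}$ that this phase's experiments carry about $\theta$ satisfies
$$I^j_{\rm exp}\ge\frac{mR}{2(1+2\eta)s}-\frac m2\ln\frac{t_0}\eta-CBmh^2-o(m).\tag{B9}$$

*Step 7: adding up.* By the chain rule, the lessons in phase $j$, including the announcement of $Y$, cost at most
$$I(\theta;H,Y\mid\mathcal G_j)-I^j_{\rm exp}\le I(\theta;Y\mid\mathcal G_j)+m-I^j_{\rm exp}.$$
Sum over phases using (B3), (B5), (B8), (B9), and $m/K\to1/B$. For large $J$,
$$\limsup_{K\to\infty}d\le\iota-\frac{v-3\eta}{2(1+2\eta)s}+\frac{J\big(3+\ln(t_0/\eta)\big)}B+CJh^2\le\iota-\frac{v-3\eta}{2(1+2\eta)s}+\frac{2\eta}s.$$
By (B5), (B7), and (B8), the data cost is at most $v/((1-\eta)s^2)=x$. Finally, $1/s=\sqrt{(1-\eta)x/v}$ and $\eta$ is arbitrary. ∎

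### B4 Claims in Section 7

**Proof of Theorem 3.** Take any budgets $(x,d)$, with levels $(\ell',s')$, and any prices $(c,p)$. By (2) and (3),
$$L^*(x,d)+cx+pd=\int_0^\infty N(z)\hat g(z)\,dz.$$
Here $\hat g(z)$ equals one for $z<\ell'$, and otherwise equals the bracket in (4) at $r=\max\{z,s'\}$. Thus $\hat g\ge g$. Together with (B2), this gives
$$L^*(x,d)=\max_{c,p>0}\left\{\frac1K\sum_kf(\lambda_k)-cx-pd\right\},$$
where $f$ depends on the prices. So $L^*$ is convex in $(x,d)$. Each $f$ is concave because $g$ is non-increasing, so a mean-preserving spread does not raise $L^*$.

(i) The value of $\ell$ in (7) solves $g_0(\ell)=1$ when $\ell<s$. If also $\ell<\lambda_1$, then $\hat g=g$ almost everywhere on $(0,\lambda_1)$ precisely when $(\ell',s')=(\ell,s)$.

(ii) Scaling both prices leaves $s$ fixed and scales $\ell$ by the same factor. Both integrals in (2) rise as $\ell$ falls. As $\ell\to0$, the first stays below $\bar\lambda/s^2$ and the second diverges.

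(iii) Equation (7) gives $\partial s/\partial c=s/c$ and $\partial\ell/\partial c=\ell^2/(2sc)$. Differentiating (2) then yields
$$2sc\,\frac{\partial d}{\partial c}=\int_\ell^sN(z)\,dz-N(\ell)\,\frac\ell2\left(1-\frac\ell s\right).$$
Dividing the right side by $N(\ell)>0$ gives the left side of (8) minus its right side. ∎
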